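# Condorcet's Principle Cannot Be Approximated under Participation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a randomised voting rule satisfying participation, in the sense of stochastic dominance, cannot guarantee the Condorcet winner any positive probability that is independent of the number $m$ of alternatives. The guarantee is at most $\frac43 m^{-0.207}$, whereas earlier work excluded only probability 1. The bound needs neither anonymity nor neutrality, and it applies to every rule that cannot be manipulated by reversing a ranking. For four alternatives, the best guarantee is exactly $3/4$. We also construct a rule that satisfies participation and gives a constant probability to every alternative that wins all its pairwise comparisons with a vote share of at least $q$, for each fixed $q>1/\sqrt2$. No strategyproof rule does this.

## 1 Introduction

Moulin [11] showed that, with four or more alternatives, every voting rule that always elects the Condorcet winner suffers from the *no-show paradox* of Fishburn and Brams [5]: some voter can obtain a better outcome by staying at home. A common response to such an impossibility is to allow randomisation and settle for an approximation. We could keep *participation*, so that voting never lowers a voter's expected utility, and ask only that the Condorcet winner be elected with probability at least $\alpha$. For example, a rule might draw three alternatives at random and apply maximin to them. This satisfies participation and achieves $\alpha=3/m$ for $m$ alternatives. Is there a rule that achieves $\alpha=1/2$, or even $\alpha=1/100$, for every $m$? We will see that there is not.

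Participation for randomised rules was formalised by Brandl, Brandt, and Hofbauer [1]. Maximal lotteries always elect the Condorcet winner and satisfy a weaker form of the axiom [2]. For the form that protects voters whatever their utility functions, Brandt, Geist, and Peters [3] ruled out $\alpha=1$. Holliday [7] has since ruled out $\alpha=1$ under a weaker incentive axiom, for rules that also never elect a Condorcet loser. Neither result shows that $\alpha$ must be small.

For *strategyproof* rules, the quantitative question has been answered: Brandt, Lederer, and Romen [4] proved that the best guarantee is $2/m$. Their argument rests on Gibbard's [6] description of all strategyproof randomised rules. No such description is available for participation, and the rule above already exceeds their bound. To our knowledge, it was open whether participation permits a constant guarantee.

We show that the guarantee decays polynomially in $m$. We give an explicit list of profiles, the same for all rules, on which every rule satisfying participation elects the Condorcet winner with average probability at most $\frac43m^{-\gamma}$, where $\gamma=\log_4(4/3)>0.207$. The majority relation of each of these profiles is a linear order, so the rule is never asked to resolve a cycle there. We do not determine the optimal exponent, which lies between $\gamma$ and 1.

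The proof builds on the work of Peters [12] on *half-way monotonicity*. This axiom, due to Sanver and Zwicker [14], forbids profitable reversals of a ranking. Peters views a reversal as one voter leaving and her opposite joining. He proves a Moulin-type impossibility within a single electorate, using a small tree of reversals that ends in four Condorcet winners, and he pads electorates with opposed pairs of voters. We turn such a tree into an inequality that loses a factor of $3/4$, and we nest copies of it so that the losses multiply.

| Incentive axiom | Guarantee for Condorcet winners | Guarantee for winners with 75% majorities |
|---|---|---|
| Strategyproofness | $2/m$ [4] | at most $4/m$ with four voters (Proposition 10) |
| Participation, previously | less than 1 for $m\ge4$ [3] | |
| Participation, this paper | between $3/m$ and $\frac43m^{-0.207}$; exactly $3/4$ for $m=4$ | a positive constant (Theorem 9) |

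*Table 1: The probability that a rule can guarantee, with $m$ alternatives.*

In Section 6, we draw consequences for deterministic rules and for rules that return shortlists. In Section 7, we follow Holzman [8] in replacing simple majorities by supermajorities. For large enough quotas, a constant guarantee becomes possible under participation but not under strategyproofness.

## 2 Definitions

Let $A$ be a set of $m$ *alternatives* and $N$ a set of $n$ *voters*. A *ranking* is a linear order $\succ$ on $A$, and $\succ^{\mathrm{rev}}$ is its reverse. An *upper set* of $\succ$ consists of its $j$ highest alternatives, for some $1\le j\le m$.

A *profile* $P$ assigns a ranking $\succ_i$ to every voter $i$. We write $P_{-i}$ for $P$ without voter $i$, and $(P_{-i},\succ)$ for the profile in which $i$ reports $\succ$. The *margin* of $x$ over $y$ is
$$g_P(x,y)=|\{i:x\succ_i y\}|-|\{i:y\succ_i x\}|.$$
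The *majority relation* places $x$ above $y$ if $g_P(x,y)>0$. An alternative that it places above all others is the *Condorcet winner*.

A (randomised) *rule* $f$ assigns a probability distribution over $A$ to each profile. We write $f(P,X)$ for the probability given to $X\subseteq A$. Following [4], we call $f$ *$\alpha$-Condorcet-consistent* if $f(P,\{c\})\ge\alpha$ whenever $c$ is the Condorcet winner of $P$.

Voters compare distributions by stochastic dominance. One distribution gives a voter at least as much expected utility as another, for all utility functions consistent with her ranking, exactly when it gives at least as much probability to each of her upper sets.

**Definition 1.** A rule $f$ defined on the electorate $N$ satisfies *half-way monotonicity* if
$$f(P,U)\ \ge\ f((P_{-i},\succ_i^{\mathrm{rev}}),U)$$
for all profiles $P$, all voters $i$, and all upper sets $U$ of $\succ_i$.

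The rule is *strategyproof* if the same inequality holds with an arbitrary ranking in place of $\succ_i^{\mathrm{rev}}$. We will use half-way monotonicity in the following form, obtained by applying it to one voter at a time.

> $(*)$ If $U$ is an upper set for every voter in some group, then reversing the rankings of this group does not increase the probability of $U$.

## 3 Relationship to Participation

A rule defined on all finite non-empty electorates satisfies *participation* if $f(P,U)\ge f(P_{-i},U)$ for all profiles $P$ with at least two voters, all voters $i$, and all upper sets $U$ of $\succ_i$. This is the *strong SD-participation* of [1].

The next lemma is due to Sanver and Zwicker [14] for deterministic rules. The direct proof of Peters [12] carries over to distributions.

**Lemma 1.** *A rule that satisfies participation satisfies half-way monotonicity on every electorate of at least two voters.*

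*Proof.* Let $U\ne A$ be an upper set of $\succ_i$. Then $A\setminus U$ is an upper set of $\succ_i^{\mathrm{rev}}$, so its probability does not fall when a voter with ranking $\succ_i^{\mathrm{rev}}$ joins $P_{-i}$. Hence
$$f((P_{-i},\succ_i^{\mathrm{rev}}),U)\ \le\ f(P_{-i},U)\ \le\ f(P,U).\qquad\square$$

We will prove our upper bounds for half-way monotonicity and our lower bounds for participation. Both therefore hold for either axiom.

## 4 Method

The proofs in [3] and [12] are case analyses: whichever alternative wins at the root of a tree of profiles, it is propagated to a leaf where it contradicts Condorcet's principle. For a randomised rule, each edge of the tree gives a linear inequality. We use a tree of the same shape, with two changes.

First, its four alternatives are replaced by four *sets* of alternatives, as in the composed profiles of Laffond, Lainé, and Laslier [9]. Second, every voter who is reversed ranks the union of these four sets on top. By $(*)$, the probability of the union can then only decrease along the tree. This lets us bound the probabilities at the leaves by three times the probability of the union, rather than by 3. We then repeat the argument inside each of the four sets, with smaller margins.

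**Blocks.** Fix $L\ge1$ and a partition of $A$ into $4^L$ non-empty *blocks*. Label the blocks $B_w$ by the words $w$ of length $L$ over the letters $a,b,c,d$. For a shorter word $w$, put
$$B_w=B_{wa}\cup B_{wb}\cup B_{wc}\cup B_{wd},$$
so that $B_\varepsilon=A$ for the empty word $\varepsilon$. Put $k_\ell=18^{L-\ell}$, and fix a ranking $\rhd$ of $A$.

**Packets.** Let $w$ be a word of length $\ell<L$, and let $\pi=\pi_1\pi_2\pi_3\pi_4$ be an ordering of the four letters. A *$\pi$-packet of $w$* is a group of $2k_{\ell+1}$ voters who all rank
$$B_{w\pi_1}\ \succ\ B_{w\pi_2}\ \succ\ B_{w\pi_3}\ \succ\ B_{w\pi_4}\ \succ\ A\setminus B_w .$$
Inside each of these five sets, half of the voters follow $\rhd$ and the other half follow $\rhd^{\mathrm{rev}}$. This cancellation device goes back to McGarvey [10]. Reversing the packet lowers the margin of $x$ over $y$ by $4k_{\ell+1}$ if $x$ lies in an earlier set than $y$. It leaves margins inside each of the five sets unchanged.

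**The initial profile.** Let $n\ge9\cdot18^L$. For every word $w$ of length less than $L$, the profile $Q_\varepsilon$ contains the following 30 packets of $w$.

| $\pi$ | $dcba$ | $adcb$ | $badc$ | $cbad$ | $cdba$ | $abdc$ | $cdab$ | $bcda$ | $abcd$ | $dabc$ |
|---|---|---|---|---|---|---|---|---|---|---|
| copies | 2 | 3 | 2 | 3 | 2 | 2 | 5 | 3 | 5 | 3 |

For each voter in a packet, $Q_\varepsilon$ contains a further voter with the opposite ranking, who is never reversed. So far we have used
$$120\sum_{\ell=0}^{L-1}4^\ell\,18^{L-\ell-1}\ =\ \tfrac{60}{7}\,(18^L-4^L)\ \le\ n-2$$
voters, an even number. We add one *tie-breaker* with ranking $\rhd$ if $n$ is odd, and two if $n$ is even. The remaining voters form opposed pairs.

For a profile $Q$ obtained from $Q_\varepsilon$ by reversing packets, let the *reduced margin* $\hat g_Q(x,y)$ be one quarter of the margin of $x$ over $y$ among all voters except the tie-breakers. Reduced margins are integers, and they are all zero in $Q_\varepsilon$.

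**Definition 2.** Let $w$ be a word of length $\ell\le L$. A profile $Q$ is *ready for $w$* if it satisfies the following conditions.

1. It arises from $Q_\varepsilon$ by reversing some packets of proper prefixes of $w$.
2. The relation $\{(x,y):\hat g_Q(x,y)\ge0\}$ is a weak order whose top indifference class is $B_w$.
3. We have $\hat g_Q(x,y)\ge k_\ell$ for all $x\in B_w$ and $y\notin B_w$.

In particular, $Q_\varepsilon$ is ready for $\varepsilon$.

## 5 Impossibility Results

We begin with the step that takes us from a word to its four extensions.

**Lemma 2 (Induction Step).** *Let $w$ have length $\ell<L$, and let $Q_w$ be ready for $w$. There are profiles $Q_{wa},Q_{wb},Q_{wc},Q_{wd}$, ready for $wa,wb,wc,wd$ respectively, such that every half-way monotonic rule $f$ satisfies*
$$\sum_{x\in\{a,b,c,d\}}f(Q_{wx},B_{wx})\ \le\ 3\,f(Q_w,B_w).$$

*Proof.* In $Q_w$, no packet of $w$ has been reversed, and all reduced margins inside $B_w$ are zero. We construct seven profiles by reversing packets of $w$, as shown in Table 2. The column $xy$ gives the reduced margin of a member of $B_{wx}$ over a member of $B_{wy}$, in units of $k_{\ell+1}$. Reversing one $\pi$-packet subtracts 1 from this entry if $x$ precedes $y$ in $\pi$, and adds 1 otherwise.

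| profile | from | packets reversed | $ab$ | $bc$ | $cd$ | $da$ | $ac$ | $bd$ | order |
|---|---|---|---|---|---|---|---|---|---|
| $R_0$ | $Q_w$ | 2 $dcba$, 3 $adcb$, 2 $badc$, 3 $cbad$ | 4 | 6 | 4 | 6 | 0 | 0 | |
| $R_1$ | $R_0$ | 2 $cdba$ | 6 | 8 | 2 | 4 | 2 | 2 | |
| $R_2$ | $R_0$ | 2 $abdc$ | 2 | 4 | 6 | 8 | −2 | −2 | |
| $Q_{wa}$ | $R_1$ | 5 $cdab$ | 1 | 13 | −3 | −1 | 7 | 7 | $abdc$ |
| $Q_{wd}$ | $R_1$ | 3 $bcda$ | 9 | 5 | −1 | 1 | 5 | −1 | $dabc$ |
| $Q_{wc}$ | $R_2$ | 5 $abcd$ | −3 | −1 | 1 | 13 | −7 | −7 | $cdba$ |
| $Q_{wb}$ | $R_2$ | 3 $dabc$ | −1 | 1 | 9 | 5 | −5 | 1 | $bcda$ |

*Table 2: The tree of reversals used in Lemma 2.*

We first check that $Q_{wx}$ is ready for $wx$. Condition 1 is clear. On the way from $Q_w$ to $Q_{wx}$, at most $10+2+5=17$ packets are reversed. So every member of $B_w$ keeps a reduced margin of at least
$$k_\ell-17k_{\ell+1}=k_{\ell+1}$$
over every alternative outside $B_w$. Margins inside $A\setminus B_w$ are unchanged, and so are margins inside each of the four parts of $B_w$. The margins between these parts order them linearly, as shown in the last column. The part $B_{wx}$ comes first, and it beats the other three by at least $k_{\ell+1}$. This gives conditions 2 and 3.

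Now we prove the inequality. Write $[cd]$ for $B_{wc}\cup B_{wd}$, and similarly for other sets of letters. The set $[cda]$ is an upper set for the voters in a $cdab$-packet, and $[bcd]$ is an upper set for those in a $bcda$-packet. By $(*)$,
$$f(Q_{wa},[a])\le f(Q_{wa},[cda])\le f(R_1,[cda]),$$
$$f(Q_{wd},[d])\le f(Q_{wd},[bcd])\le f(R_1,[bcd]).$$
The sets $[cda]$ and $[bcd]$ have union $B_w$ and intersection $[cd]$. Both of these are upper sets for the voters in a $cdba$-packet. Therefore
$$f(Q_{wa},[a])+f(Q_{wd},[d])\ \le\ f(R_1,B_w)+f(R_1,[cd])\ \le\ f(R_0,B_w)+f(R_0,[cd]).$$

On the other branch, we use the upper sets $[abc]$ and $[dab]$, which have union $B_w$ and intersection $[ab]$. In the same way,
$$f(Q_{wc},[c])+f(Q_{wb},[b])\ \le\ f(R_2,B_w)+f(R_2,[ab])\ \le\ f(R_0,B_w)+f(R_0,[ab]).$$

Since $[ab]$ and $[cd]$ partition $B_w$, the two right-hand sides sum to $3f(R_0,B_w)$. Finally, $B_w$ is an upper set for all voters reversed between $Q_w$ and $R_0$, so $f(R_0,B_w)\le f(Q_w,B_w)$. $\square$

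Before iterating this step, we record what can be achieved. For a set $T$ of three alternatives, let $f_T$ restrict the profile to $T$ and apply the maximin rule with a fixed tie-breaking order. Moulin [11] proved that this rule satisfies participation for three alternatives.

**Proposition 3 (Possibilities).** *For every $m\ge3$, some $\frac3m$-Condorcet-consistent rule satisfies participation.*

*Proof.* Each $f_T$ satisfies participation, and so does every mixture of these rules with fixed weights. The rule $f_T$ elects the Condorcet winner whenever it belongs to $T$. A uniformly random $T$ contains it with probability $3/m$. $\square$

We now come to the main result.

**Theorem 4 (Inapproximability).** *Let $L\ge1$ and $n\ge9\cdot18^L$, and let $A$ be partitioned into $4^L$ non-empty blocks. For each block $B$ there is an $n$-voter profile $Q_B$ whose majority relation is a linear order with the members of $B$ on top, such that every half-way monotonic rule $f$ satisfies*
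$$\sum_B f(Q_B,B)\ \le\ 3^L.$$

*Proof.* Starting from $Q_\varepsilon$, apply Lemma 2 to every word of length less than $L$, in order of increasing length. The resulting profiles do not depend on $f$. Since $f(Q_\varepsilon,B_\varepsilon)=1$, induction on $\ell$ gives
$$\sum_{|w|=\ell}f(Q_w,B_w)\le3^\ell\qquad\text{for } \ell=0,\dots,L.$$

For a block $B=B_w$, put $Q_B=Q_w$. Each margin in this profile is four times the reduced margin, plus the contribution of the tie-breakers. That contribution is 1 or 2 in the direction of $\rhd$. Since reduced margins are integers, the majority relation is the weak order of condition 2 with its ties broken by $\rhd$. This is a linear order with $B$ on top. $\square$

It follows that a rule can neither find the Condorcet winner nor reliably get close to it. Recall that $\gamma=\log_4(4/3)>0.207$.

**Corollary 5 (Condorcet Winners).** *Let $1\le k\le m/4$ and $n\ge9(m/k)^{2.09}$, and let $f$ be half-way monotonic. There is an $n$-voter profile with a linear majority relation in which $f$ gives the $k$ highest alternatives a total probability of at most $\frac43(k/m)^\gamma$. In particular, if $m\ge4$, $n\ge9m^{2.09}$, and $f$ is $\alpha$-Condorcet-consistent, then*
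$$\alpha\ \le\ \tfrac43\,m^{-\gamma}.$$

*Proof.* Let $L=\lfloor\log_4(m/k)\rfloor$, and partition $A$ into $4^L$ blocks of size at least $k$. Since $\log_418<2.09$, we have $n\ge9\cdot18^L$. By Theorem 4, some block $B$ satisfies
$$f(Q_B,B)\le(3/4)^L\le\tfrac43(k/m)^\gamma.$$
The $k$ highest alternatives of the majority relation of $Q_B$ lie in $B$. For the last claim, take $k=1$. $\square$

For four alternatives, the bounds meet, even if the guarantee may depend on the alternative.

**Corollary 6 (Four Alternatives).** *Let $m=4$ and $(\alpha_x)_{x\in A}\in[0,1]^A$. A rule satisfying participation can give each $x$ probability at least $\alpha_x$ whenever $x$ is the Condorcet winner if and only if $\sum_x\alpha_x\le3$. In particular, the best uniform guarantee is $3/4$.*

*Proof.* Necessity follows from Lemma 1 and Theorem 4 with $L=1$. Conversely, suppose that $\sum_x\alpha_x\le3$. Then $\sum_x(1-\alpha_x)\ge1$, so there is a probability distribution $\beta$ on $A$ with $\beta_x\le1-\alpha_x$ for all $x$. Apply $f_{A\setminus\{x\}}$ with probability $\beta_x$. A Condorcet winner $x$ is then elected with probability $1-\beta_x\ge\alpha_x$. $\square$

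## 6 Extensions: Deterministic Rules and Shortlists

### 6.1 Deterministic Rules

Moulin's theorem says that a deterministic rule satisfying participation misses the Condorcet winner at *some* profile. Because the profiles in Theorem 4 do not depend on the rule, we obtain a single list on which every such rule misses it almost always.

**Corollary 7.** *Let $L\ge1$, $m\ge4^L$, and $n\ge9\cdot18^L$. There are $4^L$ profiles with $n$ voters, each with a Condorcet winner, such that every deterministic half-way monotonic rule elects the Condorcet winner in at most $3^L$ of them.*

*Proof.* Apply Theorem 4 to any partition into $4^L$ non-empty blocks. If the rule elects the Condorcet winner of $Q_B$, then $f(Q_B,B)=1$. $\square$

### 6.2 Shortlists

Instead of randomising, a rule $F$ could return a shortlist of exactly $k$ alternatives, and promise only that the Condorcet winner is on it. Say that a voter weakly prefers one shortlist to another if, for each $j$, she finds the $j$-th best member of the first at least as good as the $j$-th best member of the second. Call $F$ half-way monotonic if every voter weakly prefers the shortlist she obtains by voting truthfully to the one she obtains by reversing her ranking.

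**Corollary 8.** *Let $m\ge4$ and $n\ge9m^{2.09}$. If $F$ is half-way monotonic and always lists the Condorcet winner when there is one, then $k\ge\frac34m^\gamma$.*

*Proof.* A weakly preferred shortlist has at least as many members in each of the voter's upper sets. So choosing uniformly from $F(P)$ defines a half-way monotonic rule, and this rule is $\frac1k$-Condorcet-consistent. Now apply Corollary 5. $\square$

## 7 A Separation from Strategyproofness

The Condorcet winners in Theorem 4 win narrowly. For $q>1/2$, call $c$ a *$q$-winner* if, for every $z\ne c$, at least $qn$ voters prefer $c$ to $z$. A $q$-winner need not be anybody's favourite, so random dictatorship, which elects the favourite of a uniformly random voter, may give it probability 0. We show that a modification of random dictatorship gives it a constant probability when $q$ is large enough.

Let $m\ge2$, and let $\mathrm{top}_i$ be the favourite alternative of voter $i$. For a profile $P$ with $n$ voters and an alternative $c$, define
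$$\mu_c=\min_{z\ne c}g_P(c,z),\qquad T_c=|\{(i,j)\in N^2:\mathrm{top}_i\succ_j c\}|,\qquad t_c=T_c/n.$$
Thus $t_c$ is the expected number of voters who prefer the outcome of random dictatorship to $c$. At most $(n-\mu_c)/2$ voters prefer any given alternative to $c$, so
$$0\le t_c\le(n-\mu_c)/2.\tag{1}$$
The *bonus* of $c$ is
$$b_c=\tfrac14\max\{s_c,0\},\qquad\text{where}\quad s_c=\mu_c-\sqrt2\,t_c .$$
Only a Condorcet winner can have a positive bonus. The *bonus rule* elects each alternative $x$ with probability proportional to $|\{i:\mathrm{top}_i=x\}|+b_x$. It is anonymous and neutral, and it never elects a Pareto-dominated alternative.

The term $t_c$ handles the following situation. A new voter may raise $\mu_c$ although she ranks $c$ below everything that random dictatorship might elect. The bonus must not grow in that case.

**Theorem 9 (Supermajority Winners).** *The bonus rule satisfies participation. For every $q>1/\sqrt2$, and for all $m$ and $n$, it elects a $q$-winner with probability at least $\frac23(q-1/\sqrt2)$.*

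*Proof.* If $c$ is a $q$-winner, then $\mu_c\ge(2q-1)n$ and $t_c\le(1-q)n$. Hence
$$s_c\ge(2+\sqrt2)(q-1/\sqrt2)\,n>0.$$
Since $s_c\le n$, the rule elects $c$ with probability at least
$$\frac{b_c}{n+b_c}\ \ge\ \frac{s_c}{5n}\ \ge\ \tfrac23\,(q-1/\sqrt2).$$

For participation, let $P$ have $n$ voters, and let $P'$ arise by adding one voter. Let $U\ne A$ be an upper set of the new voter, and let $D=A\setminus U$. For $X\subseteq A$, let $p(X)$ be the number of voters of $P$ whose favourite lies in $X$. The new voter's favourite lies in $U$.

One voter changes each margin by 1, so $P$ and $P'$ cannot have different Condorcet winners. Hence there is an alternative $c$ such that all other alternatives have bonus 0 in both profiles. We drop the subscript $c$, and use primes for the quantities in $P'$. Note that $|\mu'-\mu|\le1$.

*Case 1: $c\in U$.* The probability of $D$ changes from $p(D)/(n+b)$ to $p(D)/(n+1+b')$. So it suffices to show that $b'\ge b-1$. This is clear if $b=0$.

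If $b>0$, then $c$ is the Condorcet winner of $P$. Among the new pairs $(i,j)$ counted by $T'$, at most $n+1$ have the new voter as $j$. Fewer than $n/2$ have her as $i$ and an old voter as $j$. Thus
$$t'-t=\frac{T'-T-t}{n+1}<\frac32 .$$
It follows that $s'-s>-1-\frac32\sqrt2>-4$, and so $b'\ge s'/4>b-1$.

*Case 2: $c\in D$.* The probability of $U$ changes from $p(U)/(n+b)$ to $(p(U)+1)/(n+1+b')$. Cross-multiplying and using $n=p(U)+p(D)$, we see that it does not decrease if and only if
$$p(U)\,(b'-b)\ \le\ p(D)+b.\tag{2}$$
This is clear if $b'=0$, so suppose that $b'>0$.

By (1), we have $\sqrt2\,t'<\mu'\le n+1-2t'$. Therefore
$$\sqrt2\,t'<(\sqrt2-1)(n+1).\tag{3}$$
The new voter prefers every member of $U$ to $c$, including her own favourite. So $T'-T\ge p(U)+1$, and
$$t'-t=\frac{T'-T-t'}{n}\ \ge\ \frac{n-p(D)+1-t'}{n}.$$
Together with (3), this gives
$$s'-s\ \le\ \frac{\sqrt2\,p(D)-(\sqrt2-1)n-\sqrt2+\sqrt2\,t'}{n}\ <\ \frac{\sqrt2\,p(D)}{n}.$$
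Since $b'=s'/4$ and $b\ge s/4$, we obtain $b'-b\le p(D)/n$. As $p(U)\le n$, this proves (2). $\square$

The guarantee has to deteriorate as $q$ approaches $1/2$. To see this, take $m=4^L$ and $n\ge9\cdot18^L$, and multiply every $k_\ell$ in Section 4 by $j=\lfloor n/(9\cdot18^L)\rfloor$. The proof of Theorem 4 is unchanged, but each Condorcet winner now has margins of at least $4j-2\ge j+1>n/(9\cdot18^L)$. So for $q=\frac12+18^{-L-1}$, no half-way monotonic rule can guarantee $q$-winners more than $(3/4)^L$.

For strategyproof rules, nothing like Theorem 9 is possible. We use Gibbard's theorem [6]: every strategyproof rule is a mixture, with fixed weights, of rules that are *unilateral* (they depend on the ranking of one fixed voter only) or *duple* (they elect only members of one fixed pair of alternatives). The averaging argument follows Procaccia [13].

**Proposition 10.** *Let $n\ge3$. For every strategyproof rule, there is an $n$-voter profile with a $(1-\frac1n)$-winner that is elected with probability at most $n/m$.*

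*Proof.* Let $k=\lceil m/n\rceil$, so that $n(k-1)\le m-1$. Choose, uniformly at random, an alternative $c$ and pairwise disjoint sets $S_1,\dots,S_n\subseteq A\setminus\{c\}$ of size $k-1$. Voter $i$ ranks $S_i\cup\{c\}$ on top in random order, followed by the other alternatives in random order. Each alternative is ranked above $c$ by at most one voter, so $c$ is a $(1-\frac1n)$-winner.

Given the ranking of any one voter, $c$ is uniformly distributed among her top $k$ alternatives. So a unilateral rule elects $c$ with probability at most $1/k\le n/m$. A duple rule elects $c$ with probability at most $2/m$. The bound $n/m$ therefore holds on average for every mixture, and hence at some profile. $\square$

## 8 Conclusions and Future Work

We have seen that randomisation does not reconcile participation with even an approximate form of Condorcet's principle. The probability that can be guaranteed to a Condorcet winner tends to zero polynomially in the number of alternatives, and immunity to preference reversal is enough to force this. In this respect participation resembles strategyproofness. The two axioms differ for winners with large majorities, to whom participation allows a constant probability.

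Two quantitative questions remain. The first is the exact rate of decay: our bounds $3/m$ and $\frac43m^{-\gamma}$ are far apart, and already for five alternatives we know only that the best guarantee lies between $3/5$ and $3/4$. An analogue of Lemma 2 with $s$ parts and factor $r$ in place of 3 would give the exponent $\log_s(s/r)$, and linear programming might find one that improves on $\gamma$. The second question is which quotas $q$ admit a guarantee independent of $m$. All quotas above $1/\sqrt2$ do, and simple majority does not. We do not know what happens in between.
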